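\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\grad}{\nabla}
\newcommand{\rgrad}{\hat{\nabla}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\Kopt}{K_{\mathrm{opt}}}

\title{An Elementary Proof of the Gradient Estimate\\
for the Heat Semigroup on H-type Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the inequality
\[
  \abs{\grad P_t f}\le K\,P_t(\abs{\grad f})
\]
for the subelliptic heat semigroup on a group of H type, a theorem of
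Eldredge and of Hu and Li. The proof starts from the Fourier formula for
the heat kernel and needs no heat kernel asymptotics, geodesics, or
Li--Yau inequality. It uses the fact that the kernel is a mixture of
Gaussians in the central variable, together with Chebyshev's inequality
for monotone functions. It also gives an explicit $K$ when the horizontal
dimension is at least six, and shows that one constant serves for all
H-type groups.
\end{abstract}

\section{Introduction}

Let $P_t$ be the heat semigroup of the sublaplacian on an H-type group,
and let $\grad$ be the horizontal gradient. The inequality
\begin{equation}\label{intro}
  \abs{\grad P_t f}\le K\,P_t(\abs{\grad f})
\end{equation}
was established for the three-dimensional Heisenberg group $\mathbb H_1$
by H.-Q.~Li \cite{li}, after Driver and Melcher \cite{dm} had obtained
its analogue for powers greater than one. Bakry, Baudoin, Bonnefont and
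Chafa\"i \cite{bbbc} gave two more proofs on $\mathbb H_1$, one through a
Cheeger inequality and one through a complex commutation relation. The
theorem for all H-type groups is due to Eldredge \cite{eld}, who extended
the first of these, and independently to Hu and Li \cite{huli}.

All of these proofs of \eqref{intro} depend on sharp estimates of the
heat kernel, such as those of \cite{eld-precise}, which come from a
uniform asymptotic analysis of an oscillatory integral. The same
estimates are used to verify the general criterion of Mao and Zhang
\cite{mz} on H-type groups. Recently Baudoin and Yang \cite{by} proved
\eqref{intro} on every connected Lie group of polynomial growth, without
asymptotics. They establish a Li--Yau inequality (which in step two is
also available from \cite{bg}). From it they derive two-sided Gaussian
bounds, an upper bound for $\abs{\grad\log p_t}$ and a lower bound for
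$\partial_t\log p_t$, and from these a weighted $L^1$ Poincar\'e
inequality for the heat kernel measure, which yields \eqref{intro}.

The aim of this article is to prove the H-type theorem with none of these
tools. We integrate by parts once in each Fourier mode of the kernel $p$.
This writes $\grad P_1f(0)$, formally, as $\int A\grad f$ for an explicit
matrix function $A$, so that the problem is to bound $\norm{A}/p$. Now
$p$ is a positive mixture of Gaussians in the central variable, and for a
single Gaussian the corresponding ratio is bounded by a decreasing
function of the variance. Thus $\norm A/p$ is at most an average of a
monotone function, and Chebyshev's inequality shows that this average
only gets smaller as one moves away from the origin. The size of $p$ at
infinity never has to be determined. If the horizontal dimension is at
least six, the average is finite at the origin and the proof is over. In
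horizontal dimensions two and four, a bounded set is left over, and a
cutoff disposes of it.

The closest earlier work is the second proof in \cite{bbbc}. Our
Lemma~\ref{lem-identity} is a matrix form of the commutation relation
used there, and the use of a local Poincar\'e inequality near the origin
also comes from that proof. The mixture representation is classical in
the study of L\'evy's area and of Bessel bridges \cite{levy,py,gk}. What
we add is the comparison argument of Lemmas~\ref{lem-gauss}
and~\ref{lem-ratio}, which takes the place of the heat kernel estimates,
and the resulting bounds on $K$.

\section{Definitions and notation}

Our conventions are those of \cite{eld}. In orthonormal exponential
coordinates, an H-type group \cite{kaplan} is $G=\R^{2n}\times\R^m$,
$n,m\ge1$, with the product
\[
  (x,z)\star(x',z')=\bigl(x+x',\,z+z'+\tfrac12[x,x']\bigr),
  \qquad \inner{z}{[x,x']}=\inner{J_zx}{x'},
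\]
where $z\mapsto J_z$ is a linear map into the real $2n\times2n$ matrices
such that
\begin{equation}\label{J}
  J_z^{T}=-J_z,\qquad J_z^2=-\abs z^2I .
\end{equation}
Lebesgue measure is invariant under left and right translations, and all
integrals over $G$ are taken with respect to it. The dilations
$\varphi_\alpha(x,z)=(\alpha x,\alpha^2z)$ are automorphisms. We write
$e_k$ and $u_j$ for the standard basis vectors of $\R^{2n}$ and $\R^m$,
and $\norm{\cdot}$ for the operator norm on $\mathbb C^{2n}$.

The left- and right-invariant horizontal gradients $\grad f(g)$ and
$\rgrad f(g)$ have as their $k$th components the derivatives at $s=0$ of
$f(g\star(se_k,0))$ and $f((se_k,0)\star g)$. Thus
\begin{equation}\label{grads}
  \grad=\grad_x+\frac12\sum_{j=1}^m(J_{u_j}x)\,\partial_{z_j},\qquad
  \rgrad=\grad_x-\frac12\sum_{j=1}^m(J_{u_j}x)\,\partial_{z_j}.
\end{equation}
Their components are divergence-free vector fields, so integration by
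parts takes the usual form. The sublaplacian $L$ is the sum of the
squares of the components of $\grad$. The semigroup $P_t=e^{tL}$ is given
by
\begin{equation}\label{conv}
  P_tf(g)=\int_G f\bigl(g\star\varphi_{\sqrt t}(k)\bigr)\,p(k)\,dk,
\end{equation}
where $p$, the heat kernel at time one, is the smooth function
\begin{equation}\label{kernel}
  p(x,z)=\frac1{(2\pi)^m}\int_{\R^m}e^{i\inner\lambda z}\,
  h_{\abs x}(\abs\lambda)\,d\lambda,\qquad
  h_\rho(r):=\Bigl(\frac{r}{4\pi\sinh r}\Bigr)^{n}
  e^{-\frac14\rho^2r\coth r}.
\end{equation}
This classical formula (see \cite{randall}) is the only fact about $p$
that we assume.

Let $d$ be the Carnot--Carath\'eodory distance, that is, the infimum of
the lengths of horizontal paths between two points, and let
$B_R=\{g:d(0,g)<R\}=\varphi_R(B_1)$. The distance is left invariant, and
\begin{equation}\label{dist}
  \max\bigl(\abs x,2\abs z^{1/2}\bigr)\le d(0,(x,z))
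  \le\abs x+4\abs z^{1/2}.
\end{equation}
Indeed, a horizontal path has speed $\abs{\dot x}$ and satisfies
$\dot z=\frac12[x,\dot x]$, so $\abs{\dot z}\le\frac12\abs x\abs{\dot x}$;
this gives the lower bound. For the upper bound, follow the segment to
$(x,0)$ and then the horizontal lift of a square of side $\abs z^{1/2}$
with edges parallel to $e_1$ and $J_ze_1$, noting that $[e_1,J_ze_1]=z$.

Let $\mathcal C$ be the set of $f\in C^1(G)$ such that
\[
  \abs{f(g)}+\abs{\grad f(g)}\le Me^{a\,d(0,g)^{2-\delta}}
  \qquad(g\in G)
\]
for some $M,a\ge0$ and $\delta\in(0,1)$. It contains the class considered
in \cite{eld}, where the same bound is also imposed on $\rgrad f$. For
functions with this growth the integral \eqref{conv} converges, by
\eqref{moment} below, and defines $P_t$.

\begin{theorem}\label{main}
There is a constant $K$, depending only on $n$ and $m$, such that
\begin{equation}\label{main-eq}
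  \abs{\grad P_tf}\le K\,P_t(\abs{\grad f})
\end{equation}
on $G$, for every $f\in\mathcal C$ and every $t>0$.
\end{theorem}

We make the usual reduction \cite{dm}. For $f\in C^1_c(G)$,
differentiation of \eqref{conv} gives $\grad P_1f(0)=\int_Gp\,\rgrad f$.
So \eqref{main-eq}, at the identity and at time one, reads
\begin{equation}\label{goal}
  \abs{\int_Gp\,\rgrad f}\le K\int_Gp\abs{\grad f},
  \qquad f\in C_c^1(G).
\end{equation}
Applying \eqref{goal} to $k\mapsto f(g\star\varphi_{\sqrt t}(k))$ and
dividing by $\sqrt t$ gives \eqref{main-eq} for $f\in C^1_c(G)$, at every
$g$ and $t$. We shall prove \eqref{goal} and then pass to $\mathcal C$ by
truncation.

\section{Proof of the gradient estimate}

For $\varepsilon>0$ define a scalar function and a matrix function on $G$
by
\begin{align}
  q_\varepsilon(x,z)&:=\frac1{(2\pi)^m}\int_{\R^m}
   e^{i\inner\lambda z-\varepsilon\abs\lambda^2}\,
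   h_{\abs x}(\abs\lambda)\,d\lambda,\label{q-def}\\
  A_\varepsilon(x,z)&:=\frac1{(2\pi)^m}\int_{\R^m}
   e^{i\inner\lambda z-\varepsilon\abs\lambda^2}\,
   h_{\abs x}(\abs\lambda)\,e^{2iJ_\lambda}\,d\lambda.\label{A-def}
\end{align}
We have $\lVert e^{2iJ_\lambda}\rVert\le e^{2\abs\lambda}$, and the only
purpose of $\varepsilon$ is to make the second integral converge. We also
put $q_0=p$. Since $0<h_\rho\le h_0$, dominated convergence shows that
$q_\varepsilon(g)$ is jointly continuous in
$(\varepsilon,g)\in[0,\infty)\times G$.

\begin{lemma}[compare the second proof in \cite{bbbc}]\label{lem-identity}
For $f\in C_c^1(G)$ and $\varepsilon>0$,
\[
  \int_Gq_\varepsilon\,\rgrad f=\int_GA_\varepsilon\grad f .
\]
\end{lemma}

\begin{proof}
Fix $\lambda\ne0$, and put $r=\abs\lambda$ and
$\psi(x,z)=e^{i\inner\lambda z}h_{\abs x}(r)$. By \eqref{J} we have
$(iJ_\lambda)^2=r^2I$, so that
$(r\coth r)I\pm iJ_\lambda=\frac r{\sinh r}e^{\pm iJ_\lambda}$. Hence
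\eqref{grads} gives
\[
  \grad\psi=-\frac{r\,\psi}{2\sinh r}\,e^{-iJ_\lambda}x,\qquad
  \rgrad\psi=-\frac{r\,\psi}{2\sinh r}\,e^{iJ_\lambda}x .
\]
Thus $\rgrad\psi=e^{2iJ_\lambda}\grad\psi$. The matrix does not depend on
$(x,z)$, so multiplying by $f$ and integrating by parts yields
$\int_G\psi\,\rgrad f=\int_G\psi\,e^{2iJ_\lambda}\grad f$. Now integrate
against $(2\pi)^{-m}e^{-\varepsilon\abs\lambda^2}d\lambda$.
\end{proof}

To compare $A_\varepsilon$ with $q_\varepsilon$, we decompose $h_\rho$
into Gaussians.

\begin{lemma}[see \cite{levy,py,gk}]\label{lem-mix}
For each $\rho\ge0$ there is a finite, nonzero, positive measure
$\nu_\rho$ on $(0,\infty)$ such that
\[
  h_\rho(r)=\int e^{-\tau r^2}\,\nu_\rho(d\tau)
  \qquad\text{whenever } r^2\in(-\pi^2,\infty).
\]
\end{lemma}

\begin{proof}
Let $a_k=\pi^2k^2/(\pi^2k^2+r^2)$. Euler's expansions
$r/\sinh r=\prod_{k\ge1}a_k$ and $r\coth r=1+2\sum_{k\ge1}(1-a_k)$ give
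\[
  h_\rho(r)=h_\rho(0)\prod_{k\ge1}a_k^{\,n}\,e^{-\frac12\rho^2(1-a_k)}.
\]
Now $a_k$ is the Laplace transform, at $r^2$, of the exponential law with
rate $\pi^2k^2$. So the $k$th factor is $\mathbb E\,e^{-r^2T_k}$, where
$T_k$ is the sum of $n+N_k$ independent variables with that law, and
$N_k$ is an independent Poisson variable of mean $\rho^2/2$. Take the
$T_k$ independent. Their sum $T$ is positive and has finite mean. Let
$\nu_\rho$ be $h_\rho(0)$ times the law of $T$. The formula follows by
dominated convergence if $r^2\ge0$, and by monotone convergence if
$r^2<0$.
\end{proof}

Write
\[
  \gamma_\tau(z):=\frac1{(2\pi)^m}\int_{\R^m}
  e^{i\inner\lambda z-\tau\abs\lambda^2}d\lambda
  =(4\pi\tau)^{-m/2}e^{-\abs z^2/4\tau}.
\]
By Lemma~\ref{lem-mix} and Fubini's theorem,
\begin{equation}\label{q-mix}
  q_\varepsilon(x,z)=\int\gamma_{\tau+\varepsilon}(z)\,
  \nu_{\abs x}(d\tau)>0\qquad(\varepsilon\ge0).
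\end{equation}
In particular
$\int e^{\pm z_j}p(x,z)\,dz=\int e^\tau\nu_{\abs x}(d\tau)
=(4\pi\sin1)^{-n}e^{-\frac14\abs x^2\cot1}$, by the case $r=i$ of the
lemma. As $\cot1>0$ and $\abs z\le\sqrt m\max_j\abs{z_j}$, it follows
from \eqref{dist} that
\begin{equation}\label{moment}
  \int_Ge^{c\,d(0,k)^2}p(k)\,dk<\infty\qquad\text{for some }c>0.
\end{equation}
This will be needed only to handle functions without compact support.

Next we find the effect of the multiplier $e^{2iJ_\lambda}$ on a single
Gaussian. Let
\begin{equation}\label{kappa}
  \kappa(\tau):=
  \frac{\int_{\R^m}e^{-\tau\abs\lambda^2}\cosh(2\abs\lambda)\,d\lambda}
       {\int_{\R^m}e^{-\tau\abs\lambda^2}\,d\lambda}
  =\pi^{-m/2}\int_{\R^m}e^{-\abs\xi^2}
   \cosh\frac{2\abs\xi}{\sqrt\tau}\,d\xi .
\end{equation}
This is a decreasing function of $\tau$. Since
$2\abs\xi/\sqrt\tau\le\frac12\abs\xi^2+2/\tau$, it satisfies
\begin{equation}\label{kappa-bound}
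  \kappa(\tau)\le2^{m/2}e^{2/\tau}.
\end{equation}

\begin{lemma}\label{lem-gauss}
For all $\tau>0$ and $z\in\R^m$,
\[
  \norm{\frac1{(2\pi)^m}\int_{\R^m}
  e^{i\inner\lambda z-\tau\abs\lambda^2}e^{2iJ_\lambda}\,d\lambda}
  \le\kappa(\tau)\,\gamma_\tau(z).
\]
\end{lemma}

\begin{proof}
Read $\abs\lambda^2$ as $\sum_j\lambda_j^2$, and extend $J_\lambda$ and
$\inner\lambda z$ complex linearly in $\lambda$. The integrand is then
entire, with Gaussian decay when $\operatorname{Im}\lambda$ is bounded. So
we may replace $\lambda$ by $\lambda+iz/2\tau$, which turns the integral
into
\[
  e^{-\abs z^2/4\tau}\int_{\R^m}e^{-\tau\abs\lambda^2}e^{S+H}\,d\lambda,
  \qquad S=-J_z/\tau,\quad H=2iJ_\lambda .
\]
Iterating Duhamel's formula gives
\[
  e^{S+H}=e^S+\sum_{k\ge1}\int_{0<s_1<\dots<s_k<1}
  e^{(1-s_k)S}He^{(s_k-s_{k-1})S}\cdots He^{s_1S}\,ds .
\]
The matrices $e^{sS}$ are orthogonal, because $S$ is real and
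skew-symmetric. Hence the term of order $k$ has norm at most
$(2\abs\lambda)^k/k!$. The terms of odd order are odd in $\lambda$ and
integrate to zero, and the norms of the others add up to at most
$\cosh(2\abs\lambda)$.
\end{proof}

We come to the main step. It rests on Chebyshev's inequality: if $\mu$ is
a finite nonzero measure on $(0,\infty)$, and $a\in L^1(\mu)$ and
$b\in L^\infty(\mu)$ are positive and monotone in opposite directions,
then
\begin{equation}\label{cheb}
  \frac{\int ab\,d\mu}{\int b\,d\mu}\le\frac{\int a\,d\mu}{\int d\mu}.
\end{equation}
(Integrate $(a(s)-a(s'))(b(s)-b(s'))\le0$ against $\mu\otimes\mu$.) Put
\begin{equation}\label{W}
  W(\rho):=\frac{\int_0^\infty\cosh(2r)\,h_\rho(r)\,r^{m-1}\,dr}
               {\int_0^\infty h_\rho(r)\,r^{m-1}\,dr},
  \qquad D:=\{(x,z):\abs x<3,\ \abs z<3\}.
\end{equation}
Since $r\coth r\ge r$, the number $W(\rho)$ is finite when
$n+\rho^2/4>2$. So $W(3)$ is always finite, and $W(0)$ is finite when
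$n\ge3$.

\begin{lemma}\label{lem-ratio}
There is a constant $K_0=K_0(n,m)$ such that
$\norm{A_\varepsilon}\le K_0\,q_\varepsilon$ on $G\setminus D$ for all
$\varepsilon\in(0,1]$. If $n\ge3$, then
$\norm{A_\varepsilon}\le W(0)\,q_\varepsilon$ on the whole of $G$.
\end{lemma}

\begin{proof}
Insert Lemma~\ref{lem-mix} into \eqref{A-def} and apply
Lemma~\ref{lem-gauss}. In view of \eqref{q-mix}, we obtain
\[
  \frac{\norm{A_\varepsilon(x,z)}}{q_\varepsilon(x,z)}\le w(x,z):=
  \frac{\int\kappa(\tau+\varepsilon)\,\gamma_{\tau+\varepsilon}(z)\,
        \nu_{\abs x}(d\tau)}
       {\int\gamma_{\tau+\varepsilon}(z)\,\nu_{\abs x}(d\tau)} .
\]
If $\abs z\ge\abs{z'}$, then
$b(\tau)=\gamma_{\tau+\varepsilon}(z)/\gamma_{\tau+\varepsilon}(z')
=e^{-(\abs z^2-\abs{z'}^2)/4(\tau+\varepsilon)}$ is nondecreasing, while
$a(\tau)=\kappa(\tau+\varepsilon)$ is bounded and decreasing. So
\eqref{cheb}, with
$\mu(d\tau)=\gamma_{\tau+\varepsilon}(z')\nu_{\abs x}(d\tau)$, gives
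\begin{equation}\label{mono}
  w(x,z)\le w(x,z')\qquad\text{whenever }\abs z\ge\abs{z'}.
\end{equation}

Suppose first that $\abs x\ge\rho$, where $W(\rho)<\infty$. By
\eqref{mono}, \eqref{kappa} and Lemma~\ref{lem-mix},
\[
  w(x,z)\le w(x,0)=
  \frac{\int_0^\infty\cosh(2r)\,e^{-\varepsilon r^2}h_{\abs x}(r)\,
        r^{m-1}\,dr}
       {\int_0^\infty e^{-\varepsilon r^2}h_{\abs x}(r)\,r^{m-1}\,dr}
  \le W(\rho).
\]
The last step is \eqref{cheb} again, with $\mu(dr)=h_\rho(r)r^{m-1}dr$,
the increasing function $a(r)=\cosh2r$, and the decreasing function
$b(r)=\exp(-\varepsilon r^2-\frac14(\abs x^2-\rho^2)\,r\coth r)$. Taking
$\rho=0$ proves the assertion for $n\ge3$. Taking $\rho=3$ gives the
required bound on $\{\abs x\ge3\}$ for every $n$.

Suppose now that $\abs x\le3\le\abs z$. By \eqref{kappa-bound}, and
because $9/4>2$, we have
$\kappa(\tau)\gamma_\tau(3u_1)\le2^{m/2}\gamma_\tau(0)$ for all $\tau>0$.
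Therefore
\[
  w(x,z)\le w(x,3u_1)\le
  2^{m/2}\,\frac{q_\varepsilon(x,0)}{q_\varepsilon(x,3u_1)} .
\]
The right side is continuous, hence bounded, on the compact set
$\{0\le\varepsilon\le1,\ \abs x\le3\}$, and it depends on $G$ only
through $n$ and $m$.
\end{proof}

\begin{corollary}\label{cor}
Inequality \eqref{goal} holds with the constant $K_0$ for every
$f\in C_c^1(G)$ that is constant on $D$. If $n\ge3$, it holds with the
constant $W(0)$ for every $f\in C^1_c(G)$.
\end{corollary}

\begin{proof}
Lemmas~\ref{lem-identity} and~\ref{lem-ratio} give both statements with
$q_\varepsilon$ in place of $p$. Let $\varepsilon\to0$; then
$q_\varepsilon\to p$ uniformly on the support of $f$.
\end{proof}

For $n\le2$ we need one more fact, the easy form of the local Poincar\'e
inequality, with a larger ball on the right. We include its standard
proof, which goes back to Varopoulos \cite{var}.

\begin{lemma}\label{lem-poincare}
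If $f\in C^1(G)$ has mean $m_f$ on $B_R$, then
$\int_{B_R}\abs{f-m_f}\le2^{2n+2m+1}R\int_{B_{3R}}\abs{\grad f}$.
\end{lemma}

\begin{proof}
Given $k\in B_{2R}$, join $0$ to $k$ by a unit speed horizontal path
$\sigma$ of length $\ell<2R$. Since $B_R\star\sigma(s)\subset B_{3R}$ and
Lebesgue measure is right invariant,
\[
  \int_{B_R}\abs{f(g\star k)-f(g)}\,dg
  \le\int_0^\ell\int_{B_R}\abs{\grad f}(g\star\sigma(s))\,dg\,ds
  \le2R\int_{B_{3R}}\abs{\grad f}.
\]
Integrate over $k\in B_{2R}$ and divide by the volume $\abs{B_R}$. The
lemma follows, because $g\star B_{2R}\supset B_R$ for $g\in B_R$, and
$\abs{B_{2R}}=2^{2n+2m}\abs{B_R}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a smooth $\chi:\R^{2n}\times\R^m\to[0,1]$ that equals $1$ on $D$ and
is supported in $\{\abs x<4,\ \abs z<4\}$. By \eqref{dist}, this set lies
in $B_{12}$. Let $f\in C^1_c(G)$ have mean $m_f$ on $B_{12}$, and put
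$v=\chi\cdot(f-m_f)$. Then $f-v$ has compact support and is constant on
$D$. Applying Corollary~\ref{cor} to $f-v$, and integrating by parts in
the term with $v$, we get
\[
  \abs{\int_Gp\,\rgrad f}
  \le K_0\int_Gp\abs{\grad(f-v)}+\abs{\int_Gv\,\rgrad p}
  \le K_0\int_Gp\abs{\grad f}+C\int_{B_{12}}\abs{f-m_f},
\]
where $C=\sup_{B_{12}}(K_0\,p\abs{\grad\chi}+\lvert\rgrad p\rvert)$. The
positive continuous function $p$ is bounded below on the bounded set
$B_{36}$. So by Lemma~\ref{lem-poincare} the last integral is at most a
constant times $\int_Gp\abs{\grad f}$. By \eqref{J}, \eqref{grads} and
\eqref{dist}, all these constants can be bounded in terms of $n$ and $m$.
This proves \eqref{goal}, and hence \eqref{main-eq} for $f\in C^1_c(G)$.

Finally, we show that \eqref{main-eq} extends to $f\in\mathcal C$ with
the same constant. For $R\ge1$ let $f_R=(\chi\circ\varphi_{1/R})f$. The
function $\abs{f-f_R}+\abs{\grad(f-f_R)}$ vanishes on $B_R$, and is at
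most a fixed multiple of $\abs f+\abs{\grad f}$. Since
$d(0,g\star\varphi_{\sqrt t}(k))\le d(0,g)+\sqrt t\,d(0,k)$, it follows
from \eqref{conv} and \eqref{moment} that
\[
  P_t\bigl(\abs{f-f_R}+\abs{\grad(f-f_R)}\bigr)\to0
  \qquad\text{locally uniformly as }R\to\infty.
\]
Thus $P_tf_R\to P_tf$, and \eqref{main-eq} applied to $f_R-f_{R'}$ shows
that $\grad P_tf_R$ converges locally uniformly. Hence $\grad P_tf$
exists and equals this limit, and we may let $R\to\infty$ in
\eqref{main-eq} for $f_R$.
\end{proof}

\section{Bounds on the optimal constant}

Let $\Kopt$ be the least constant for which \eqref{main-eq} holds on $G$.
By testing on a polynomial, Eldredge \cite[Section~4]{eld} showed that
\begin{equation}\label{lower}
  \Kopt\ge\sqrt{\frac{3n+5}{3n+1}} .
\end{equation}
The proof above supplies an upper bound.

\begin{proposition}\label{prop-K}
If $n\ge3$, then
\[
  \Kopt\le W(0)=
  \frac{\int_0^\infty\cosh(2r)\,(r/\sinh r)^n\,r^{m-1}\,dr}
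       {\int_0^\infty(r/\sinh r)^n\,r^{m-1}\,dr}.
\]
If $n>6m$, then $W(0)\le n/(n-6m)$.
\end{proposition}

\begin{proof}
The first assertion follows from Corollary~\ref{cor}, since neither the
reduction to \eqref{goal} nor the truncation changes the constant. For
the second, let $\omega(r)$ be the probability density on $(0,\infty)$
proportional to $(r/\sinh r)^nr^{m-1}$. Then
$\omega'/\omega=(m-1)/r-n(\coth r-1/r)$, and $\omega(r)\sinh2r$ vanishes
at $0$ and at $\infty$. Integrating its derivative gives
\[
  n\int_0^\infty\Bigl(\coth r-\frac1r\Bigr)\sinh(2r)\,\omega\,dr
  =\int_0^\infty\Bigl(2\cosh2r+(m-1)\frac{\sinh2r}r\Bigr)\omega\,dr
  \le2m\,W(0).
\]
On the other hand,
\[
  \Bigl(\coth r-\frac1r\Bigr)\sinh2r
  =1+\cosh2r-\frac{\sinh2r}{r}
  =\sum_{k\ge1}\frac{2k-1}{2k+1}\,\frac{(2r)^{2k}}{(2k)!}
  \ge\frac{\cosh2r-1}3 .
\]
Hence $n(W(0)-1)\le6m\,W(0)$.
\end{proof}

Together with \eqref{lower}, this shows that for fixed $m$, and in
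particular for the Heisenberg groups, $\Kopt-1$ has the exact order $1/n$
as $n\to\infty$.

\begin{corollary}\label{cor-universal}
There is an absolute constant $K$ for which \eqref{main-eq} holds on
every H-type group.
\end{corollary}

\begin{proof}
We use the Hurwitz--Radon theorem (see \cite{kaplan}): if $2n$ is an odd
multiple of $2^{4a+b}$ with $0\le b\le3$, then \eqref{J} forces
$m<8a+2^b$. In particular $m\le2\log_2(2n)+1$, so only finitely many of
the possible pairs $(n,m)$ have $n<12m$. Theorem~\ref{main} gives a
constant for each of them. For all other pairs, $\Kopt\le2$ by
Proposition~\ref{prop-K}.
\end{proof}

\section{Consequences and possible extensions}

The semigroup arguments of \cite[Section~6]{bbbc} turn \eqref{intro} into
Poincar\'e, logarithmic Sobolev and isoperimetric inequalities for the
heat kernel measure. For example,
\[
  P_t(f^2\log f^2)-P_t(f^2)\log P_t(f^2)\le4K^2t\,P_t(\abs{\grad f}^2),
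  \qquad f\in C_c^\infty(G).
\]
By Corollary~\ref{cor-universal}, the constant here can be taken to be
the same for all H-type groups. By Proposition~\ref{prop-K}, it can also
be taken to approach the Euclidean value $4t$ as $n\to\infty$.

The computation in Lemma~\ref{lem-identity} has a counterpart on every
Carnot group of step two. Lemma~\ref{lem-ratio}, however, uses the fact
that the Fourier transform of $p$ in $z$ is radial, so that the Gaussians
in the mixture are ordered by a single parameter. Our argument therefore
does not recover the general theorem of \cite{by}. A substitute for this
ordering might give explicit constants on other groups of step two.

\end{document}
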